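\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bg}{\bar{\gamma}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\ez}{\mathbf{e}_3}
\allowdisplaybreaks[3]

\begin{document}

\title{Sharp lifespan of compressible rotating Euler equations with low Mach and Rossby numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small \textbf{Abstract}: We study the lifespan of strong solutions to the 3D compressible rotating Euler equations with Rossby number $\eps$, Mach number $\delta$ and ill-prepared data of size $R$ in $H^m(\R^3)$, $m>3$. When $\delta/\eps$ is bounded, we prove that the solution exists and disperses for a time of order $\eps^{-1}R^{-2}$, with no loss of a power or of a logarithm. This time scale is optimal: if $\delta$ and $\eps$ are comparable, some solutions blow up on it, and if $\delta\ll\eps$, the Sobolev norms of some solutions grow on it by any prescribed factor. We also find the sharp lifespan for $\delta\gg\eps$. Finally, we show that arbitrarily small, smooth, compactly supported data can blow up however fast the rotation is, which answers a question of Ko, Pausader, Takada and Widmayer in the negative.

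\indent \textbf{AMS (2010) Subject Classification}: 35Q35; 76U05; 35B44
\end{quote}

\section{Introduction}
An isentropic inviscid gas filling $\R^3$ and rotating about $\ez=(0,0,1)^\top$ is described by
\begin{equation}\label{el}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_{t}(\rho u)+\dv(\rho u\otimes u)+\frac{1}{\eps}\ez\times \rho u+\frac{1}{\delta^2}\nabla P(\rho)=0.
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ is the velocity, $P(\rho)=\rho^\gamma/\gamma$ with $\gamma>1$, and $\eps$ and $\delta$ are the Rossby and Mach numbers. Put
\begin{equation*}
\bg=\frac{\gamma-1}{2},\qquad \nu=\frac{\delta}{\bg\eps},\qquad \eta=\eps(1+\nu)^3 .
\end{equation*}
The two-scale limit $\eps,\delta\to0$ with $\nu$ fixed and the three-scale limit $\eps,\delta,\nu\to0$ are the regimes of main interest. In both of them $\eta$ is comparable to $\eps$. We shall allow every $\nu>0$. With $\rho=(\bg(1+\delta b))^{1/\bg}$ and $U=(b,u)^\top$, the initial value problem takes the symmetric form
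\begin{equation}\label{CEL}
\partial_t U+\frac{\bg}{\delta}\mathcal{L}U+\mathcal{N}(U,U)=0,\qquad U|_{t=0}=U_0=(b_0,u_0)^\top,
\end{equation}
where
\begin{equation*}
\mathcal{L}U=\left[\begin{matrix}\dv u\\ \nu\ez\times u+\nabla b\end{matrix}\right],\qquad
\mathcal{N}(U,\tilde U)=\left[\begin{matrix}u\cdot\nabla \tilde b+\bg b\,\dv \tilde u\\ u\cdot\nabla \tilde u+\bg b\nabla \tilde b\end{matrix}\right].
\end{equation*}
Note that $\mathcal{N}(U,\tilde U)=\sum_iA_i(U)\partial_i\tilde U$ with symmetric matrices $A_i(U)$ that are linear in $U$.

Let us review what is known about the time of existence. For incompressible rotating fluids, Strichartz estimates were used by Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} in the viscous case, and by Dutrifoy \cite{Dut} and Koh, Lee and Takada \cite{KLT} to prolong inviscid solutions. For small localized data, global inviscid solutions were constructed by Guo, Pausader and Widmayer \cite{GPW} and by Ren and Tian \cite{RT}.

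For the compressible system, Ngo and Scrobogna \cite{NS} obtained a lifespan $\eps^{-\alpha}$ with some $\alpha>0$ when $\eps=\delta$. Mu \cite{Mu} treated both limits above. For data in $H^m$, $m\geq4$, he proved that $U$ and $\nabla U$ are $O(\eps^{1/q})$ in $L^q_tL^\infty_x$ for $q\geq4$, and that the lifespan is at least of order $\eps^{-1/7}$. Strichartz estimates with $q>2$ are due to Fujii and Watanabe \cite{FW}, and were applied to the singular limit by Fujii, Li and Mu \cite{FLM}. The best lower bound for the lifespan $T^*$ that we know of is that of Ko, Pausader, Takada and Widmayer \cite{KPTW}. For $\|U_0\|_{H^m}\leq R$ with $m>\frac52$, $m\neq\frac72$, it reads
\begin{equation}\label{old}
T^*\geq c_{m,q}\,\eta^{-\frac1{q-1}}R^{-\frac q{q-1}}\qquad\text{for every }q>\max\Big\{2,\frac{4}{2m-5}\Big\}.
\end{equation}
The value $q=2$ is excluded there for lack of an endpoint Strichartz estimate. The authors of \cite{KPTW} also ask whether small data give global solutions when the rotation speed and the sound speed are fixed.

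Our purpose is to reach $q=2$, to show that nothing better holds, and to answer this question. We start from the classical local theory; see \cite{Kato,Majda} and \cite[Proposition 2.1]{KPTW}.

\begin{proposition}\label{pro-ex}
Let $m>\frac52$ and $U_0\in H^m(\R^3)$. Then \eqref{CEL} has a unique maximal solution $U\in C([0,T^*);H^m)\cap C^1([0,T^*);H^{m-1})$, and
\begin{equation}\label{est}
\|U(t)\|_{H^m}\leq\|U_0\|_{H^m}\exp\Big(C\int_0^t\|\nabla U\|_{L^\infty}dt'\Big),
\end{equation}
where $C$ depends only on $m$ and $\gamma$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla U\|_{L^\infty}dt=\infty$.
\end{proposition}

Our results are expressed through the time
\begin{equation*}
T_R:=\frac1R+\frac1{\eta R^2}.
\end{equation*}
None of the constants in the following theorems depends on $\eps$, $\delta$ or $R$.

\begin{theorem}\label{th-main}
Let $\eps,\delta,R>0$ and $\|U_0\|_{H^m(\R^3)}\leq R$.

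(i) If $m>3$ and $0\leq s<m$, there are $\kappa,M_1>0$, depending only on $m$, $s$ and $\gamma$, such that
\begin{equation}\label{life}
T^*>\kappa T_R\qquad\text{and}\qquad \|U\|_{L^\infty(0,\kappa T_R;H^s)}\leq M_1R .
\end{equation}
Moreover, for $l\in\{0,1\}$ and $q\in(2,\infty)$ we have, with $M_2=M_2(m,s,q,\gamma)$,
\begin{equation}\label{rate}
\|\nabla^lU\|_{L^q(0,\kappa T_R;L^\infty)}\leq M_2\,\eta^{\frac1q}R .
\end{equation}

(ii) If $\frac52<m\leq3$ and $\frac{2}{2m-5}<q<\infty$, then $T^*\geq\kappa\,\eta^{-\frac1{q-1}}R^{-\frac q{q-1}}$ with $\kappa=\kappa(m,q,\gamma)>0$.
\end{theorem}

\begin{theorem}\label{th-sharp}
Let $m\geq3$ and $\eps,\delta,R>0$ with $\delta R\leq1$. Each of the following holds for some $U_0\in C_0^\infty(\R^3)$ with $\|U_0\|_{H^m}\leq R$ and $1+\delta b_0>0$.

(i) The solution blows up, and $T^*\leq M_3(1+\nu^{-1})T_R$ with $M_3=M_3(m,\gamma)$.

(ii) Given $M\geq1$, there is a time $t<T^*$ with $t\leq M_4T_R$ and $\|U(t)\|_{H^3}>MR$, where $M_4=M_4(m,M,\gamma)$.
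\end{theorem}

\begin{theorem}\label{th-small}
Let $\eps,\delta>0$, and let $U_0\in C_0^\infty(\R^3)$ satisfy $1+\delta b_0>0$. Denote by $\rho_0$ the initial density and put $\bar\rho=\bg^{1/\bg}$. If
\begin{equation}\label{sign}
\int_{\{x_3>z_0\}}\Big(\rho_0-\bar\rho+\frac{\delta}{\bg}\rho_0u_{0,3}\Big)dx>0\qquad\text{for some }z_0\in\R,
\end{equation}
then $T^*<\infty$. If $U_0=\mu(b_1,u_1)^\top$, where $(b_1,u_1)\in C_0^\infty$ is fixed and $\int_{\{x_3>z_0\}}(b_1+u_{1,3})dx>0$, then for all sufficiently small $\delta\mu>0$,
\begin{equation*}
T^*\leq\frac{\delta}{\bg}\exp\Big(\frac{M_5}{\delta\mu}\Big),\qquad M_5=M_5(b_1,u_1,z_0,\gamma).
\end{equation*}
\end{theorem}

Theorem \ref{th-main} is proved in Section \ref{sec2}, except for a kernel estimate which is the subject of Section \ref{sec3}. Theorems \ref{th-sharp} and \ref{th-small} are proved in Section \ref{sec4}. Some comments are in order.

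\begin{remark}
Let $m>3$ and $\delta R\leq1$. If $\nu$ is bounded below, the shortest lifespan among data of size $R$ is comparable to $T_R$. In the two-scale limit with $R$ fixed, it is therefore of order exactly $\eps^{-1}$. For every $\nu>0$ and every large $M$, the first time at which the $H^3$ norm of such a solution can exceed $MR$ is also comparable to $T_R$. So \eqref{life} is optimal in all regimes.

Two questions are left open. As $\nu\to0$, we locate the earliest actual breakdown only between the orders $T_R$ and $T_R/\nu$. We also do not claim that Theorem \ref{th-main}(ii) is optimal.
\end{remark}

\begin{remark}
Compared with \eqref{old}, Theorem \ref{th-main} attains $q=2$, does so for $m>3$ rather than $m>\frac72$, and halves the threshold for $q$ when $m\leq3$. Compared with \cite{Mu}, the exponent $1/7$ becomes $1$, and \eqref{rate} holds for all $q>2$ with a constant that does not grow with the time interval. For bounded $\nu$, the lifespan tends to infinity as soon as $\|U_0\|_{H^m}=o(\eps^{-1/2})$.
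\end{remark}

\begin{remark}
The linear waves decay only like $|t|^{-1}$, so the usual estimate of $\|\nabla U\|_{L^1_tL^\infty_x}$ on $[0,\kappa T_R]$ loses a logarithm. We do not use this norm. Instead we estimate the energy at frequency $2^k$ by $\|\nabla U\|_{L^r}$ with $r$ comparable to $k$, and we use that the Strichartz constant grows only like $\sqrt r$. The price is an arbitrarily small loss of regularity, rather than a loss of time. This adapts ideas of Yudovich \cite{Yud} and of Bahouri and Chemin \cite{BC94} on non-Lipschitz flows. The gain of half a derivative comes from splitting the time interval, as in \cite{BC99,BGT}.

Blow-up by testing against linear waves goes back to Sideris \cite{Sid} and Rammaha \cite{Ram}, and exponential test functions were used for the Euler equations in \cite{JZ,LS}. What makes the method work here is that plane sound waves travelling along $\ez$ do not feel the Coriolis force. Theorem \ref{th-sharp}(ii) combines the shear mechanism of DiPerna and Majda \cite{DM} with the relative entropy method \cite{Daf}.
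\end{remark}

As for notation, we write $x=(x_h,x_3)$ with $x_h\in\R^2$, and $g(D)$ is the Fourier multiplier with symbol $g$. For $r\in[4,\infty]$, the exponent $r^*\in[2,4]$ is defined by $\frac1r+\frac1{r^*}=\frac12$. The constants $C$ and $c$ may depend on $\gamma$, $m$ and $s$. They never depend on $\eps$, $\delta$, $R$, the frequency or the exponent $r$.

\section{Proof of Theorem \ref{th-main}}\label{sec2}

The symbol of $\mathcal{L}$ is skew-Hermitian, with characteristic polynomial $\lambda^4+(|\xi|^2+\nu^2)\lambda^2+\nu^2\xi_3^2$. Its eigenvalues are $\pm ip_+$ and $\pm ip_-$, where
\begin{equation}\label{phase}
p_\pm(\xi)=\tfrac12\big(|\xi+\nu\ez|\pm|\xi-\nu\ez|\big).
\end{equation}
Hence the group $\mathcal{G}(t)=e^{-\bg t\mathcal{L}/\delta}$ is a sum of four terms $e^{i\bg tp(D)/\delta}\mathcal{P}$. In each of them $p\in\{\pm p_+,\pm p_-\}$, and $\mathcal{P}$ is a Fourier multiplier which is an orthogonal projection in $L^2$.

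\subsection{Littlewood-Paley decomposition}
Fix a radial $\varphi\in C_0^\infty(\{|\xi|\leq2\})$ with $0\leq\varphi\leq1$ and $\varphi=1$ for $|\xi|\leq1$. Set $\triangle_0=\varphi(D)$ and $\triangle_k=\varphi(2^{-k}D)-\varphi(2^{1-k}D)$ for $k\geq1$. We write $f_k=\triangle_kf$, and all dyadic indices are nonnegative. For a solution $U$ we define
\begin{equation*}
Q_j(t)=\inf_{4\leq r\leq\infty}\|\nabla U(t)\|_{L^r}\|U_j(t)\|_{L^{r^*}}.
\end{equation*}

\begin{proposition}\label{pro-comm}
For $k\geq0$, $t<T^*$ and $r\in[4,\infty]$ we have
\begin{align}
\|U_k(t)\|_{L^2}&\leq\|U_k(0)\|_{L^2}+C\int_0^t\sum_{j\geq k-3}Q_j\,dt',\label{en}\\
\|\triangle_k\mathcal{N}(U,U)\|_{L^2}&\leq C2^k\|U\|_{L^r}\|U_k\|_{L^{r^*}}+C\sum_{j\geq k-3}Q_j.\label{force}
\end{align}
\end{proposition}

\begin{proof}
Let $\mathcal{R}_k=\triangle_k\mathcal{N}(U,U)-\mathcal{N}(U,U_k)$. We claim that
\begin{equation}\label{comm}
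\|\mathcal{R}_k\|_{L^2}\leq C\sum_{j\geq k-3}Q_j.
\end{equation}
The components of $\mathcal{R}_k$ are linear combinations of terms $[\triangle_k,g]\partial_i f$, where $f$ and $g$ are components of $U$. We decompose $f=\sum_jf_j$ and distinguish three cases.
\begin{itemize}
\item For $|j-k|\leq3$, we write the commutator through the kernel of $\triangle_k$ and use $\|g(\cdot-y)-g\|_{L^r}\leq|y|\|\nabla g\|_{L^r}$. This gives
$\|[\triangle_k,g]\partial_if_j\|_{L^2}\leq C2^{j-k}\|\nabla g\|_{L^r}\|f_j\|_{L^{r^*}}$ for every $r$, hence the bound $CQ_j$.
\item For $j\geq k+4$, the term equals $\sum_{|l-j|\leq2}\triangle_k(g_l\partial_if_j)$. Since $\|g_l\|_{L^r}\leq C2^{-l}\|\nabla g\|_{L^r}$ for $l\geq1$, it is again bounded by $CQ_j$.
\item The terms with $j\leq k-4$ add up to $\sum_{|l-k|\leq2}\triangle_k\big(g_l\,\varphi(2^{4-k}D)\partial_if\big)$, which is bounded by $C\sum_{|l-k|\leq2}Q_l$.
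\end{itemize}
This proves \eqref{comm}, and \eqref{force} follows by Bernstein's inequality. Next,
\begin{equation*}
\partial_tU_k+\frac{\bg}{\delta}\mathcal{L}U_k+\mathcal{N}(U,U_k)=-\mathcal{R}_k .
\end{equation*}
The operator $\mathcal{L}$ is skew-adjoint, and the symmetry of the $A_i$ gives
\begin{equation*}
|\langle\mathcal{N}(U,U_k),U_k\rangle|\leq C\int|\nabla U||U_k|^2dx\leq CQ_k\|U_k\|_{L^2}.
\end{equation*}
Taking the inner product of the equation with $U_k$ therefore yields \eqref{en}.
\end{proof}

\subsection{Study of the propagator}
The decay rate $|t|^{-1}$ is known for dyadic pieces of the propagator \cite{FW,KPTW}. We need a version that covers all low frequencies at once. A short direct proof is given in Section \ref{sec3}.

\begin{proposition}\label{pro1}
Let $p_\pm$ be given by \eqref{phase} with $\nu=1$, and let $\Lambda\geq2$. Then
\begin{equation*}
I_\pm(t,x):=\int_{\{p_+(\xi)\leq\Lambda\}}e^{ix\cdot\xi+itp_\pm(\xi)}d\xi\qquad\text{satisfies}\qquad|I_\pm(t,x)|\leq\frac{C\Lambda^3}{|t|}
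\end{equation*}
for all $x\in\R^3$ and $t\neq0$, with an absolute constant $C$.
\end{proposition}

We now fix $T>0$. For an interval $J\subset[0,T]$ and $2\leq r<\infty$, we introduce the normalized norms
\begin{equation}\label{Y}
\|f\|_{Y^r(J)}:=\eta^{\frac1r-\frac12}\,T^{-\frac1r}\|f\|_{L^2(J;L^r)}.
\end{equation}

\begin{proposition}\label{p2}
Let $2\leq r<\infty$ and $2<q<\infty$.

(i) If $\hat f$ is supported in $\{|\xi|\leq2^{k+1}\}$, then
\begin{equation*}
\|\mathcal{G}(t)f\|_{Y^r(J)}\leq C\sqrt r\,2^{\frac{3k}2}\|f\|_{L^2},\qquad
\|\mathcal{G}(t)f\|_{L^q(\R;L^\infty)}\leq C_q\,\eta^{\frac1q}2^{\frac{3k}2}\|f\|_{L^2}.
\end{equation*}

(ii) Let $U$ solve \eqref{CEL} on $J$. If $\|U_k\|_{L^\infty(J;L^2)}\leq E$ and $\|\triangle_k\mathcal{N}(U,U)\|_{L^1(J;L^2)}\leq NE$ with $N\geq1$, then
\begin{equation*}
\|U_k\|_{Y^r(J)}\leq C\sqrt r\,2^{\frac{3k}2}N^{\frac12}E,\qquad
\|U_k\|_{L^q(J;L^\infty)}\leq C_q\,\eta^{\frac1q}2^{\frac{3k}2}N^{\frac1q}E.
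\end{equation*}
\end{proposition}

\begin{proof}
(i) Since the projections $\mathcal{P}$ are bounded in $L^2$, it is enough to consider $V(t)=e^{i\bg tp(D)/\delta}\tilde\varphi_k(D)$, where $\tilde\varphi_k=\varphi(2^{-k-1}\cdot)$. Take $\Lambda=2+2^{k+2}/\nu$. As $p_+\leq|\xi|+\nu$, the support of $\tilde\varphi_k$ lies in $\{p_+\leq\nu\Lambda\}$. We rescale $\xi$ by $\nu$ and use $\bg\nu/\delta=1/\eps$. The kernel of $V(t)V(t')^*$ is then a constant multiple of
\begin{equation*}
\mathcal{F}^{-1}(\tilde\varphi_k^2)*\Big[\nu^3I_\pm\Big(\pm\frac{t-t'}{\eps},\nu\,\cdot\Big)\Big].
\end{equation*}
The first factor is bounded in $L^1$, and $\eps(\nu\Lambda)^3\leq C2^{3k}\eta$. By Proposition \ref{pro1} the kernel is at most $C2^{3k}\eta/|t-t'|$. It is also trivially at most $C2^{3k}$. Interpolating with the $L^2$ bound, we find
\begin{equation*}
\|V(t)V(t')^*\|_{L^{r'}\to L^r}\leq C2^{3k}\min\Big\{1,\frac{\eta}{|t-t'|}\Big\}^{1-\frac2r},\qquad2\leq r\leq\infty.
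\end{equation*}
Both estimates now follow from the $TT^*$ argument and Young's inequality in time, because
\begin{equation*}
\int_{-T}^T\Big(\frac\eta{|t|}\Big)^{1-\frac2r}dt=r\,\eta^{1-\frac2r}T^{\frac2r},\qquad
\Big\|\min\Big\{1,\frac\eta{|t|}\Big\}\Big\|_{L^{q/2}(\R)}=C_q\,\eta^{\frac2q}.
\end{equation*}

(ii) Divide $J$ into at most $2N$ intervals, on each of which the $L^1_tL^2_x$ norm of $\triangle_k\mathcal{N}(U,U)$ is at most $E$. On each of them, Duhamel's formula and Minkowski's inequality give the bounds in (i) with $2E$ in place of $\|f\|_{L^2}$. It remains to add the squares, respectively the $q$-th powers.
\end{proof}

\subsection{An energy estimate with small loss of regularity}
Let $m>3$ and $\|U_0\|_{H^m}\leq R$. For $t<T^*$ we define
\begin{equation*}
\beta(t)=\sum_{r\in\{4,8,16,\dots\}}\frac1r\,\|\nabla U(t)\|_{L^r}\bigg(\frac{\|U(t)\|_{L^4}}{R}\bigg)^{\frac4r},\qquad B(t)=\int_0^t\beta\,dt'.
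\end{equation*}
The series converges locally uniformly, so $\beta$ is continuous. It will take the place of $\|\nabla U\|_{L^\infty}$.

\begin{proposition}\label{pro-loss}
There are $C_0,C_1\geq1$, depending only on $m$ and $\gamma$, such that as long as $C_0B(t)\leq1$,
\begin{equation*}
\|U_k(t)\|_{L^2}\leq\phi_k(t):=C_1R\,2^{-(m-C_0B(t))(k+1)}\qquad\text{for all }k\geq0.
\end{equation*}
\end{proposition}

\begin{proof}
Choose $C_1$ so that $\|U_k(0)\|_{L^2}\leq\frac12\phi_k(0)$ for all $k$. Since $U\in C([0,T^*);H^m)$, the ratios $\|U_k(t)\|_{L^2}/\phi_k(t)$ tend to zero as $k\to\infty$, locally uniformly in $t$. Their supremum is thus continuous. It suffices to show that if this supremum is at most $1$ on $[0,t]$, then it is at most $\frac12$ there.

Given $j$, let $r$ be the power of two with $4(j+1)\leq r<8(j+1)$. Then $(R/\phi_j)^{4/r}\leq2^m$. By H\"older's inequality,
\begin{equation*}
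\|U_j\|_{L^{r^*}}\leq\|U_j\|_{L^2}^{1-\frac4r}\|U_j\|_{L^4}^{\frac4r}\leq C\phi_j^{1-\frac4r}\|U\|_{L^4}^{\frac4r}\leq C\phi_j\bigg(\frac{\|U\|_{L^4}}{R}\bigg)^{\frac4r}.
\end{equation*}
Consequently $Q_j\leq C(j+1)\beta\phi_j$. Since $2\leq m-C_0B\leq m$, we may sum and obtain
\begin{equation*}
\sum_{j\geq k-3}Q_j\leq C(k+1)\beta\phi_k=\frac{C}{C_0\ln2}\,\phi_k',
\end{equation*}
with $C$ independent of $C_0$. If $C_0$ is large enough, \eqref{en} gives
\begin{equation*}
\|U_k(t)\|_{L^2}\leq\tfrac12\phi_k(0)+\tfrac12\big(\phi_k(t)-\phi_k(0)\big)=\tfrac12\phi_k(t).\qedhere
\end{equation*}
\end{proof}

\subsection{Dispersion and longtime existence of the solution}
\textbf{Proof of part (i).} Suppose first that $\eta R\geq1$. Then $T_R\leq2/R\leq2\eta$. By \eqref{est} and the Sobolev embedding, the solution exists on $[0,\kappa T_R]$ with $\|U\|_{H^m}\leq2R$ if $\kappa$ is small. Both \eqref{life} and \eqref{rate} follow.

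From now on $\eta R\leq1$. In \eqref{Y} we take
\begin{equation*}
T=\frac{2\kappa}{\eta R^2}\geq\kappa T_R,\qquad\text{so that}\qquad R\sqrt{\eta T}=\sqrt{2\kappa}.
\end{equation*}
Let $t\leq T$, $t<T^*$, and write $Y^r=Y^r([0,t])$. Clearly $\|f\|_{Y^2}\leq\|f\|_{L^\infty(0,t;L^2)}$. For $4\leq r<\infty$, H\"older's inequality gives
\begin{align}
\|f\|_{Y^{r^*}}&\leq\|f\|_{Y^2}^{1-\frac4r}\|f\|_{Y^4}^{\frac4r},\label{h1}\\
\int_0^t\|f\|_{L^r}\|g\|_{L^{r^*}}dt'&\leq\sqrt{\eta T}\,\|f\|_{Y^r}\|g\|_{Y^{r^*}},\label{h2}\\
\int_0^t\|f\|_{L^r}\|g\|_{L^4}^{\frac4r}dt'&\leq\sqrt{\eta T}\,\|f\|_{Y^r}\|g\|_{Y^4}^{\frac4r}.\label{h3}
\end{align}
In \eqref{h3} the powers of $\eta$ and $T$ combine as $\eta^{\frac12-\frac1r}T^{\frac1r}\cdot(\eta T)^{\frac1r}\cdot T^{\frac12-\frac2r}=\sqrt{\eta T}$. That this factor does not depend on $r$ is the reason why no logarithm appears.

Put $\alpha=\min\{1,\frac{m-3}3,\frac{m-s}2\}$ and
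\begin{equation*}
X(t)=\sup_{k\geq0}\ \sup_{2\leq r<\infty}\ r^{-\frac12}\,2^{(1+\alpha)k}\|U_k\|_{Y^r([0,t])}.
\end{equation*}
By Bernstein's inequality, $2^{(1+\alpha)k}\|U_k\|_{L^r}\leq C\|U\|_{H^m}$ for all $k$ and $r$. So $X^2$ is locally Lipschitz, and $X(0)=0$. We assume that
\begin{equation}\label{boot}
X(t)\leq KR
\end{equation}
for some $K\geq1$, and we improve this bound. The constants $C$, $C_2$, $C_3$ below depend neither on $K$ nor on $\kappa$.

\emph{Step 1: the energy.} Summing \eqref{boot} over $k$, we get
\begin{equation}\label{sum}
\|U\|_{Y^r}+\|\nabla U\|_{Y^r}\leq C\sqrt r\,KR,\qquad2\leq r<\infty.
\end{equation}
By \eqref{h3} and \eqref{sum},
\begin{equation*}
B(t)\leq CK^2R\sqrt{\eta T}\sum_{r\in\{4,8,\dots\}}r^{-\frac12}\leq CK^2\sqrt\kappa.
\end{equation*}
If $K^2\sqrt\kappa$ is small, then $C_0B(t)\leq\alpha$. Proposition \ref{pro-loss} then gives, for some $C_2\geq1$,
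\begin{equation}\label{Ek}
\|U_k\|_{L^\infty(0,t;L^2)}\leq E_k:=C_2R\,2^{-(m-\alpha)k}.
\end{equation}

\emph{Step 2: the nonlinear term.} Let $r_0=4m/\alpha$, so that $(m-\alpha)(1-\frac4{r_0})\geq m-2\alpha$. From \eqref{h1}, \eqref{boot} and \eqref{Ek} we obtain
\begin{equation*}
\|U_j\|_{Y^{r_0^*}}\leq CKR\,2^{-(m-2\alpha)j}.
\end{equation*}
We use \eqref{force} with $r=r_0$, bound each $Q_j$ by its value at $r_0$, and apply \eqref{h2} and \eqref{sum}. If $K^2\sqrt\kappa$ is small, this gives
\begin{equation*}
\|\triangle_k\mathcal{N}(U,U)\|_{L^1(0,t;L^2)}\leq CK^2\sqrt\kappa\,R\,2^{-(m-1-2\alpha)k}\leq2^{(1+\alpha)k}E_k.
\end{equation*}

\emph{Step 3: the dispersion.} We apply Proposition \ref{p2}(ii) with $E=E_k$ and $N=2^{(1+\alpha)k}$. Since $m\geq3+3\alpha$, we have
\begin{equation*}
2^{\frac{3k}2}N^{\frac12}E_k=C_2R\,2^{(2-m+\frac32\alpha)k}\leq C_2R\,2^{-(1+\alpha)k}.
\end{equation*}
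Therefore
\begin{equation}\label{close}
X(t)\leq C_3R\qquad\text{and}\qquad\|U_k\|_{L^q(0,t;L^\infty)}\leq C_q\,\eta^{\frac1q}R\,2^{-(1+\alpha)k}.
\end{equation}

We now choose $K=2C_3+1$, and then $\kappa$ as small as Steps 1 and 2 require. By continuity, \eqref{boot}, \eqref{Ek} and \eqref{close} hold for all $t\leq T$ with $t<T^*$. As $m-\alpha>\frac52$, estimate \eqref{Ek} bounds $\|\nabla U\|_{L^\infty}$, so $T^*>T$ by Proposition \ref{pro-ex}. As $m-\alpha>s$, it also gives the $H^s$ bound in \eqref{life}. Summing the second estimate in \eqref{close} over $k$ gives \eqref{rate}.

\medskip
\textbf{Proof of part (ii).} Let $Z(t)=\int_0^t(\|U\|_{L^\infty}+\|\nabla U\|_{L^\infty})dt'$, and suppose that $Z(t)\leq1$. By \eqref{est}, and by \eqref{force} with $r=\infty$, Proposition \ref{p2}(ii) applies on $[0,t]$ with $E=CR2^{-mk}$ and $N=C2^k$. Here $q>2$ and $\frac52+\frac1q<m$, so we can sum over $k$ and find
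\begin{equation*}
Z(t)\leq C_q\,t^{1-\frac1q}\eta^{\frac1q}R.
\end{equation*}
For small $\kappa$ and $t\leq\kappa\eta^{-\frac1{q-1}}R^{-\frac q{q-1}}$, the right side is at most $\frac12$. Continuity and Proposition \ref{pro-ex} complete the proof of Theorem \ref{th-main}.

\section{Proof of Proposition \ref{pro1}}\label{sec3}
As observed in \cite{KPTW}, the level sets of $p_+$ and $p_-$ are ellipsoids and hyperboloids. We use them as coordinates, writing
\begin{equation*}
\xi=\big(\sqrt{\sigma^2-1}\,\theta_h,\ \sigma\theta_3\big),\qquad\sigma>1,\quad\theta\in\mathbb{S}^2.
\end{equation*}
A direct calculation gives $|\xi\pm\ez|=\sigma\pm\theta_3$. Thus
\begin{equation*}
p_+=\sigma,\qquad p_-=\theta_3,\qquad d\xi=(\sigma^2-\theta_3^2)\,d\sigma\,d\theta.
\end{equation*}
For fixed $\sigma$, both phases are affine in $\theta$, so the integral over the sphere is explicit. Let $j(\varrho)=\frac{\sin\varrho}{\varrho}$ and $h(\varrho)=j'(\varrho)/\varrho$, and note that $|h|+|h'|\leq C(1+\varrho)^{-2}$. With $\varrho=|y|$ and $\omega=y_3^2/\varrho^2$,
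\begin{equation*}
\frac1{4\pi}\int_{\mathbb{S}^2}e^{iy\cdot\theta}(\sigma^2-\theta_3^2)d\theta=(\sigma^2+\partial_{y_3}^2)j(|y|)=(\sigma^2-\omega)j(\varrho)+(1-3\omega)h(\varrho).
\end{equation*}
It follows that
\begin{equation*}
I_\pm=4\pi\int_1^\Lambda e_\pm(\sigma)\big[(\sigma^2-\omega)j(\varrho)+(1-3\omega)h(\varrho)\big]d\sigma,
\end{equation*}
where
\begin{align*}
&e_-=1,&&y=\big(\sqrt{\sigma^2-1}\,x_h,\ \sigma x_3+t\big)&&\text{for }I_-,\\
&e_+=e^{it\sigma},&&y=\big(\sqrt{\sigma^2-1}\,x_h,\ \sigma x_3\big)&&\text{for }I_+.
\end{align*}
By continuity we may assume $x\neq0$. In both cases $\omega\in[0,1]$ is a quotient of polynomials in $\sigma$ of degree at most two, so its total variation is at most an absolute constant. The coefficients of $j$ and $h$ therefore have supremum and total variation at most $C\Lambda^2$. After an integration by parts, it suffices to prove that
\begin{equation}\label{red}
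\Big|\int_Je_\pm\,j(\varrho)\,d\sigma\Big|+\Big|\int_Je_\pm\,h(\varrho)\,d\sigma\Big|\leq\frac{C\Lambda}{|t|}\qquad\text{for every interval }J\subset[1,\Lambda].
\end{equation}

\subsection{Estimates for $I_-$}
If $|x|\leq|t|/(2\Lambda)$, then $\varrho\geq|t|/2$ and \eqref{red} is immediate. Otherwise we complete the square:
\begin{equation*}
\varrho^2=|x|^2\sigma^2+2tx_3\sigma+t^2-|x_h|^2=z^2+d,\qquad z=|x|\sigma+\frac{tx_3}{|x|},
\end{equation*}
where $d\in\R$ does not depend on $\sigma$. We have $d\sigma=dz/|x|$ and $1/|x|\leq2\Lambda/|t|$. So we need to bound the integrals of $j(\varrho)$ and $h(\varrho)$ with respect to $z$ by a constant. By symmetry we may take $z\geq0$. Put $z_1=\sqrt{\max\{-d,0\}}$ and $\varrho_1=\sqrt{\max\{d,0\}}$.

Since $\varrho\geq z-z_1\geq0$, we have $\int|h(\varrho)|dz\leq C$. For the other integral we write $j(\varrho)dz=z^{-1}\sin\varrho\,d\varrho$, and observe that $\varrho\geq\varrho_1$ and $z^2\geq\varrho(\varrho-\varrho_1)$. Because $|\sin\varrho|\leq\sqrt\varrho$, the part where $\varrho\leq\varrho_1+1$ contributes at most $\int_0^1w^{-1/2}dw=2$. On the remaining part, $1/z$ is decreasing in $\varrho$ and at most $1$. The second mean value theorem bounds its contribution by $2$ as well. This proves \eqref{red} for $I_-$.

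\subsection{Estimates for $I_+$}
Now $\varrho^2=\sigma^2|x|^2-|x_h|^2$. Thus $\varrho$ is increasing and concave in $\sigma$, and $\varrho\varrho'=\sigma|x|^2$. The function $h(\varrho(\sigma))$ has bounded supremum and total variation, and so does $j(\varrho(\sigma))$ on the set where $\varrho\leq1$. Integrating $e^{it\sigma}$ by parts, we bound these two contributions by $C/|t|$.

It remains to treat $j$ where $\varrho\geq1$. Let $\varrho_*=2\Lambda|x|^2/|t|$. The part where $\varrho\leq\varrho_*$ contributes at most
\begin{equation*}
\int_{\{\varrho\leq\varrho_*\}}\frac{d\sigma}{\varrho}\leq\int_0^{\varrho_*}\frac{d\varrho}{|x|^2}=\frac{2\Lambda}{|t|}.
\end{equation*}
Where $\varrho\geq\max\{1,\varrho_*\}$ we have $0\leq\varrho'\leq|t|/2$. The phases $t\sigma\pm\varrho(\sigma)$ then have monotone derivatives of modulus at least $|t|/2$, and the amplitude $1/\varrho\leq1$ is monotone. Van der Corput's lemma gives the bound $C/|t|$. This proves \eqref{red} for $I_+$, and with it Proposition \ref{pro1}.

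\section{Proofs of Theorems \ref{th-sharp} and \ref{th-small}}\label{sec4}
In this section $U_0\in C_0^\infty$ and $1+\delta b_0>0$. The solution is smooth for $t<T^*$. The function $1+\delta b$ stays positive, because it solves a homogeneous linear equation along particle paths. We use the variables
\begin{equation*}
\tau=\frac{\bg t}{\delta},\qquad n=(1+\delta b)^{1/\bg}=\frac{\rho}{\bar\rho},\qquad v=\frac{\delta u}{\bg},
\end{equation*}
and write $\tau^*=\bg T^*/\delta$. With $\Pi(n)=\frac{n^\gamma-1}{\gamma}-(n-1)\geq0$, the equations become
\begin{equation}\label{cons}
\begin{cases}
\partial_\tau n+\dv(nv)=0,\\
\partial_\tau(nv)+\nabla n+\nu\ez\times nv=-\dv(nv\otimes v)-\nabla\Pi(n).
\end{cases}
\end{equation}
The energy $\mathcal{E}=\int(\frac12n|v|^2+\frac{\Pi}{\gamma-1})dx$ is conserved. We record three more facts.

First, disturbances travel with speed at most one in the time $\tau$. Indeed, for a unit vector $e$ let $H_t=\{x\cdot e>d+\bg t/\delta\}$. From $|\mathcal{N}(U,U)|\leq C|\nabla U||U|$ and $2b\,u\cdot e\leq|U|^2$ we get
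\begin{equation*}
\frac{d}{dt}\int_{H_t}|U|^2dx\leq C\|\nabla U\|_{L^\infty}\int_{H_t}|U|^2dx .
\end{equation*}
So $U(t)$ vanishes in $H_t$ if $U_0$ vanishes in $H_0$.

Second, $\Pi\geq c\min\{|n-1|^2,|n-1|\}$, and hence $n\leq C(1+\Pi)$. With $G=nv_3^2+\Pi$ and $H=n|v|^2+\Pi$, this implies
\begin{equation}\label{GH}
|n-1|+n|v_3|\leq C(\sqrt G+G),\qquad|n-1|+n|v|\leq C(\sqrt H+H).
\end{equation}

Third, let $\psi$ be a smooth function and $\Psi$ a smooth vector field. By \eqref{cons}, the functional $F=\int((n-1)\psi+nv\cdot\Psi)dx$ satisfies
\begin{equation}\label{test}
\begin{split}
F'=\int\Big[&(n-1)(\partial_\tau\psi+\dv\Psi)+nv\cdot(\partial_\tau\Psi+\nabla\psi+\nu\ez\times\Psi)\\
&+nv\otimes v:\nabla\Psi+\Pi\,\dv\Psi\Big]dx.
\end{split}
\end{equation}

\subsection{Blow-up for small data}
We prove Theorem \ref{th-small}. Here the constants may also depend on $z_0$, on the number $\lambda$ below, and on a radius $R_0\geq1$ such that $U_0$ is supported in $\{|x|\leq R_0\}$. Let
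\begin{equation*}
g(z)=\frac1{1+e^{-\lambda(z-z_0)}},\qquad\psi=g(x_3-\tau),\qquad\Psi=\psi\,\ez.
\end{equation*}
As $\lambda\to\infty$, $g$ tends to the indicator function of $\{z>z_0\}$ almost everywhere. By \eqref{sign} we can therefore fix $\lambda>0$ such that $F(0)>0$.

The linear terms in \eqref{test} vanish, the Coriolis term included. On the support of the solution we have $x_3-\tau\leq R_0$, and there $g'=\lambda g(1-g)\geq cg$. Hence
\begin{equation*}
F'=\int g'(x_3-\tau)G\,dx\geq cD,\qquad\text{where }D=\int\psi G\,dx.
\end{equation*}
The section of the ball $\{|x|\leq R_0+\tau\}$ at height $x_3=\tau+z$ has area at most $2\pi(R_0-z)(R_0+\tau)$. Since $g$ decays exponentially at $-\infty$, the integral of $\psi$ over this ball is at most $C(1+\tau)$. By \eqref{GH}, the Cauchy-Schwarz inequality and $D\leq C\mathcal{E}$,
\begin{equation*}
F^2\leq C\big((1+\tau)D+D^2\big)\leq C(1+\mathcal{E})(1+\tau)F'.
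\end{equation*}
Integrating this Riccati inequality gives
\begin{equation*}
\ln(1+\tau^*)\leq\frac{C(1+\mathcal{E})}{F(0)}<\infty.
\end{equation*}
If $U_0=\mu(b_1,u_1)^\top$, we fix $\lambda$ so that $\int g(x_3)(b_1+u_{1,3})dx>0$. For small $\delta\mu$ we then have $F(0)\geq c\delta\mu$ and $\mathcal{E}\leq1$. Theorem \ref{th-small} follows.

\subsection{Blow-up of a sound beam along the axis}
We prove Theorem \ref{th-sharp}(i). Put $a=\delta R/\bg$, so that $a\leq1/\bg$ and $t=a\tau/R$. Let
\begin{equation*}
L=K\Big(1+\frac1{a(1+\nu^2)}\Big),
\end{equation*}
where $K\geq1$ will be a large constant. Fix nonzero functions $\chi_0\in C_0^\infty(\R^2)$ and $\zeta\in C_0^\infty(-1,1)$ with values in $[0,1]$, and set $\chi(x_h)=\chi_0(x_h/L)$. We take the Knapp-type data
\begin{equation*}
n_0=1,\qquad v_0=c_0\,aL^{-1}\chi(x_h)\zeta(x_3)\,\ez,
\end{equation*}
where $c_0=c_0(m)>0$ is so small that $\|v_0\|_{H^m}\leq a$. Then $\|U_0\|_{H^m}\leq R$ and $\int H\,dx\leq Ca^2$.

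Write $(w_1,w_2)^\perp=(-w_2,w_1)$. In \eqref{test} we choose
\begin{equation*}
\psi=e^{x_3-\tau}\chi,\qquad\Psi=e^{x_3-\tau}(W,\chi),\qquad W=\frac{\nabla_h\chi+\nu(\nabla_h\chi)^\perp}{1+\nu^2}.
\end{equation*}
The corrector $W$ satisfies $W-\nu W^\perp=\nabla_h\chi$, which cancels the terms linear in $nv$. It also satisfies $\mathrm{div}_hW=\Delta_h\chi/(1+\nu^2)$ and $|W|+|\nabla_hW|\leq C/L$. With $D=\int\psi G\,dx$, we obtain
\begin{equation*}
F'=D+\int e^{x_3-\tau}\Big[\frac{\Delta_h\chi}{1+\nu^2}(n-1+\Pi)+nv_3v_h\cdot(\nabla_h\chi+W)+nv_h\otimes v_h:\nabla_hW\Big]dx.
\end{equation*}
All integrands are supported in $\Omega_\tau=\{x_h\in\mathrm{supp}\,\chi,\ x_3\leq1+\tau\}$. On this set $e^{x_3-\tau}\leq e$, and $\int_{\Omega_\tau}e^{x_3-\tau}dx\leq CL^2$. By \eqref{GH},
\begin{equation*}
\int_{\Omega_\tau}e^{x_3-\tau}\big(|n-1|+n|v|\big)dx\leq C(La+a^2)\leq CLa.
\end{equation*}
The first inequality in \eqref{GH} and $D\leq Ca^2$ show that the part of $F$ not involving $W$ is at most $C(L\sqrt D+D)\leq CL\sqrt D$. Altogether, with constants independent of $K$,
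\begin{equation}\label{three}
F\leq CLa,\qquad F\leq C(L\sqrt D+a),\qquad F'\geq D-\frac{Ca}{L(1+\nu^2)}-\frac{Ca^2}{L}\geq D-\frac{Ca^2}{K}.
\end{equation}

Initially $F(0)=c_1La$ with $c_1>0$. Fix $K$ large. As long as $F\geq\frac12c_1La$, the second inequality in \eqref{three} gives $D\geq ca^2$, and the third gives $F'\geq\frac12ca^2$. So $F$ increases at this rate for all $\tau<\tau^*$. The first inequality then forces $\tau^*\leq CL/a$. In the original time,
\begin{equation*}
T^*\leq\frac{CL}{R}\leq C\Big(\frac1R+\frac1{\delta(1+\nu)^2R^2}\Big)\leq C(1+\nu^{-1})T_R,
\end{equation*}
because $\delta(1+\nu)^2=\bg\eta\nu/(1+\nu)$. This proves part (i).

\subsection{Norm growth in a tall vortex}
We prove Theorem \ref{th-sharp}(ii). For $\nu\geq1$ it follows from part (i), since the $H^3$ norm is unbounded on $[0,T^*)$. Let $\nu<1$. It is enough to find data with $\|U_0\|_{H^m}\leq C_*R$ for some $C_*=C_*(m,\gamma)\geq1$. Indeed, we may then replace $(R,M)$ by $(R/C_*,C_*M)$.

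\emph{Step 1: an approximate solution.} Let $a=\delta R/\bg$ as before. For large constants $S$ and $K$, to be chosen in this order, put
\begin{equation*}
\sqrt L=K\Big(1+\frac\nu a\Big),\qquad A=\frac a{\sqrt L},\qquad\tau_1=\frac SA.
\end{equation*}
Since $\nu/a=1/(\eps R)$ and $\eta\leq8\eps$, the time $\tau_1$ corresponds to $t_1=S\sqrt L/R\leq8SKT_R$.

Let $(\varrho,\vartheta)$ be polar coordinates for $x_h$, and let $z=x_3/L$. Fix $\omega(\varrho,z)\in C_0^\infty((0,\infty)\times\R)$ with $\omega=\varrho$ on $[1,2]\times[-1,1]$, and a nonzero $\theta(\varrho,z)\in C_0^\infty((1,2)\times(-1,1))$. With $\Theta=\vartheta-A\tau\varrho$, we define $\tilde v=\bar v+v'+\tilde v_3\ez$ by
\begin{equation*}
\bar v=A\omega\,\ez\times x,\qquad\tilde v_3=A\theta\cos\Theta,\qquad v'=-\frac AL\,\partial_z\theta\,\sin\Theta\ \ez\times x.
\end{equation*}
Let $\mathfrak{e}=\Pi/(\gamma-1)$, so that $\mathfrak{e}'(n)=\frac{n^{\gamma-1}-1}{\gamma-1}$. We define a time-independent density $\tilde n$ by
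\begin{equation*}
\mathfrak{e}'(\tilde n)=\Phi:=-\int_\varrho^\infty\big(\nu A\omega+A^2\omega^2\big)(\varrho',z)\,\varrho'\,d\varrho'.
\end{equation*}
As $A\leq1/(\bg K)$, we have $\frac12\leq\tilde n\leq2$ for large $K$. The functions $\tilde n-1$ and $\tilde v$ are smooth and supported in a set of volume $CL$.

The term $v'$ is chosen so that $\dv\tilde v=0$. Also $\tilde v\cdot\nabla\tilde n=0$, since $\tilde n$ does not depend on $\vartheta$, nor on $z$ in the support of $\theta$. Moreover,
\begin{equation*}
\bar v\cdot\nabla\bar v+\nu\ez\times\bar v+(\nabla_h\Phi,0)=0,\qquad(\partial_\tau+\bar v\cdot\nabla)\tilde v_3=0.
\end{equation*}
Consider the remainder
\begin{equation*}
f:=\partial_\tau\tilde v+\tilde v\cdot\nabla\tilde v+\nu\ez\times\tilde v+\nabla\mathfrak{e}'(\tilde n).
\end{equation*}
By the two identities above, each term left in $f$ contains either $v'$ or an $x_3$-derivative, and so carries a factor $1/L$. For $\tau\leq\tau_1$ we get $|f|\leq C_SA(A+\nu)/L$. Hence
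\begin{equation}\label{rem}
\|\nabla\tilde v\|_{L^\infty}\leq C_SA,\qquad\|f\|_{L^2}\leq C_SA\,\frac{a+\nu}{\sqrt L}=C_S\frac{Aa}{K}.
\end{equation}

\emph{Step 2: stability.} Let $(n,v)$ be the solution with data $(\tilde n,\tilde v)|_{\tau=0}$. All derivatives of $\tilde n-1$ and $\tilde v|_{\tau=0}$ are $O(A)$, and $A\sqrt L=a$. So $\|U_0\|_{H^m}\leq C_*R$, with $C_*$ independent of $S$ and $K$.

Suppose, for a contradiction, that $\|U(t)\|_{H^3}\leq MR$ for all $t\leq t_1$ with $t<T^*$. Then $T^*>t_1$, and on $[0,\tau_1]$ we have $\|v\|_{H^3}\leq Ma$ and $n+|v|\leq C_M$. We use the relative entropy
\begin{equation*}
\mathcal{H}=\int\Big[\frac12n|v-\tilde v|^2+\mathfrak{e}(n)-\mathfrak{e}(\tilde n)-\mathfrak{e}'(\tilde n)(n-\tilde n)\Big]dx.
\end{equation*}
The solution obeys $\partial_\tau v+v\cdot\nabla v+\nu\ez\times v+\nabla\mathfrak{e}'(n)=0$. Together with the continuity equation, this gives
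\begin{equation*}
\mathcal{H}'=\int n\tilde v\cdot\nabla\big(\mathfrak{e}'(n)-\mathfrak{e}'(\tilde n)\big)dx-\int n(v-\tilde v)\cdot\big[(v-\tilde v)\cdot\nabla\tilde v+f\big]dx.
\end{equation*}
The first integral vanishes, because $n\nabla\mathfrak{e}'(n)$ is a gradient, $\dv\tilde v=0$ and $\tilde v\cdot\nabla\tilde n=0$. By \eqref{rem},
\begin{equation*}
\mathcal{H}'\leq C_SA\,\mathcal{H}+C_{S,M}\frac{Aa}{K}\sqrt{\mathcal{H}},\qquad\mathcal{H}(0)=0.
\end{equation*}
Gronwall's inequality yields $\sqrt{\mathcal{H}(\tau_1)}\leq C_{S,M}\,a/K$.

Since $n\leq C_M$ and $\frac12\leq\tilde n\leq2$, we have $\|n-\tilde n\|_{L^2}^2\leq C_M\mathcal{H}$. We also have
\begin{equation*}
\tfrac12|v-\tilde v|^2\leq n|v-\tilde v|^2+C_M|n-\tilde n||v-\tilde v|.
\end{equation*}
It follows that
\begin{equation}\label{near}
\|(v-\tilde v)(\tau_1)\|_{L^2}\leq C_{S,M}\,\frac aK.
\end{equation}

\emph{Step 3: conclusion.} At time $\tau_1$ we have $\tilde v_3=A\theta\cos(\vartheta-S\varrho)$. Thus $\|\tilde v_3\|_{L^2}=c_2a$, where $c_2>0$ depends only on $\theta$. An integration by parts in $\varrho$ gives
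\begin{equation*}
\Big|\int v_3\tilde v_3\,dx\Big|\leq\frac{Ca}{S}\|v_3\|_{H^1}\leq\frac{CM}{S}a^2.
\end{equation*}
Combining this with \eqref{near}, we find
\begin{equation*}
c_2^2a^2=\int v_3\tilde v_3\,dx+\int(\tilde v_3-v_3)\tilde v_3\,dx\leq\Big(\frac{CM}{S}+\frac{C_{S,M}}{K}\Big)a^2.
\end{equation*}
This is false if we choose first $S$ and then $K$ large, depending only on $m$, $M$ and $\gamma$. The proof of Theorem \ref{th-sharp} is complete.

\end{document}
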